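\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\pbw}{pbw}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ULA}{\mathcal{U}_{L/A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inv}{^{-1}}
\newcommand{\cntn}{\nabla^{\lightning}}
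\newcommand{\sE}{\mathsf{E}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sR}{\mathsf{R}}

\begin{document}

\title{Formal exponential maps beyond the locally free case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a graded Lie--Rinehart algebra in characteristic zero admits a formal exponential map if and only if it admits a connection. No projectivity or finiteness is assumed. For every connection, with or without torsion, we obtain an Emmrich--Weinstein theorem, a Dolgushev--Fedosov resolution, and a closed formula for the Fedosov connection. In the absence of a connection, we show that the Poincar\'e--Birkhoff--Witt theorem holds up to nilpotent elements, and that it fails for a four-dimensional Poisson algebra and for a singular foliation.
\end{abstract}

\maketitle

\section*{Introduction}

We determine exactly which graded Lie--Rinehart algebras admit a formal exponential map, and we prove the Emmrich--Weinstein theorem for all of them.

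A torsion-free connection on a manifold gives rise to a flat connection on the completed symmetric algebra of the cotangent bundle in two ways: through the geodesic exponential map, and through Fedosov's iteration~\cite{Fedosov}. Emmrich \& Weinstein~\cite{EW} proved that the two agree, and Dolgushev~\cite{Dolgushev} used this flat connection to resolve the algebra of functions. Liao \& Sti\'enon~\cite{LS} extended these results to finite-dimensional $\mathbb{Z}$-graded manifolds $\M$. They replaced the geodesic exponential map by an isomorphism of coalgebras $\pbw:\Gamma(ST_\M)\to\mathcal{D}(\M)$, defined by a recursion which Laurent-Gengoux, Sti\'enon \& Xu~\cite{LSX} had found for pairs of Lie algebroids. Sti\'enon \& Xu~\cite{SX} then proved the Emmrich--Weinstein theorem for such pairs and torsion-free connections. Related isomorphisms have been constructed for locally free sheaves of Lie--Rinehart algebras~\cite{BP} and for dg Lie algebroids~\cite{BSSX}.

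All these works concern vector bundles of finite rank. The reason is that the invertibility of $\pbw$ is a form of the Poincar\'e--Birkhoff--Witt (PBW) theorem, which Rinehart~\cite{Rinehart} proved for \emph{projective} Lie--Rinehart algebras. Singular foliations and singular Poisson varieties are thereby excluded.

We reverse the order of the argument. Fedosov's iteration, performed with coderivations rather than derivations, needs no projectivity. It produces a representation of the enveloping algebra on the symmetric algebra, and evaluation on the element $1$ is inverse to $\pbw$. It follows that \emph{a formal exponential map exists if and only if a connection exists} (Theorem~\ref{thm:pbw}), and that the Emmrich--Weinstein theorem and the Dolgushev--Fedosov resolution are valid for every connection (Theorems~\ref{thm:EW} and~\ref{thm:res}). We work with graded pairs, so these statements contain the corresponding ones of~\cite{LS,LSX,SX}. For a single Lie--Rinehart algebra we also solve the iteration in closed form (Theorem~\ref{thm:closed}). Proving PBW by constructing an action on the symmetric algebra is a classical strategy. Its closest instances are Petracci's representation of a Lie algebra by coderivations~\cite{Petracci} and the construction of Oudom \& Guin~\cite{OG} for pre-Lie algebras, which corresponds to a flat torsion-free connection.

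One would like to keep at least the PBW theorem itself when there is no connection. We prove that it holds up to nilpotent elements (Theorem~\ref{thm:nil}), and that it is false in general. It fails for a Poisson algebra of dimension four (Theorem~\ref{thm:poisson}). Lambre, Ospel \& Vanhaecke~\cite{LOV} had established PBW for irreducible Poisson hypersurfaces in smooth affine Poisson varieties. The theorem is asserted for all Poisson algebras in~\cite[Theorem~3.5]{Bavula}, and our example contradicts that assertion. PBW also fails over a smooth base, and even for a singular foliation generated by polynomial vector fields (Theorem~\ref{thm:foliation}).

\subsection*{Notations}

Throughout, $\Bbbk$ is a field of characteristic zero, ``graded'' stands for $\mathbb{Z}$-graded, and $R$ is a unital graded commutative $\Bbbk$-algebra. The operations $\otimes$, $\Hom$, $S$, and $\Lambda$ are taken over $R$, in the graded sense, unless another ring is indicated.

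We write formulas for arguments of degree $0$; the Koszul rule gives the general case. Nothing is lost in doing so. Indeed, all our structure maps have degree $0$. A multilinear identity in homogeneous arguments $x_1,\dots,x_m$ is therefore equivalent to the same identity in the degree $0$ arguments $\lambda_ix_i$, after extending scalars to the free graded commutative $\Bbbk$-algebra on generators $\lambda_i$ of degree $-|x_i|$. This is the principle of even rules~\cite{DM}. Identities which are polynomial in an argument stand for their polarizations.

Let $B$ and $M$ be $R$-modules. We denote the product of $S(B)$ by $\odot$ and give $S(B)$ the coproduct $\Delta$ for which the elements of $B$ are primitive. An element $\varphi$ of $\Hom(S(B),M)$ is regarded as a formal power series in $y\in B$, and we write
\[ \varphi(y)=\varphi(e^y)=\sum_{n\geqslant0}\tfrac{1}{n!}\varphi(y^n),\qquad
\partial_b\varphi(y)=\varphi(b\odot e^y)\quad(b\in B). \]
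Equalities of series are equalities of their homogeneous components in $y$. For $\eta\in\Hom(S(B),B)$, the symbol $\partial_\eta\varphi$ denotes the series $y\mapsto\partial_{\eta(y)}\varphi(y)$.

\section{Connections on graded Lie--Rinehart pairs}

A \emph{Lie--Rinehart algebra} over $R$ is a graded Lie $\Bbbk$-algebra $L$ which is also an $R$-module, together with an $R$-linear morphism of Lie algebras $\rho:L\to\Der_\Bbbk(R)$ such that $[X,fY]=X(f)Y+f[X,Y]$. Here $X(f)$ means $\rho(X)f$.

By a \emph{pair} $(L,A)$ we mean a Lie--Rinehart algebra $L$ and a Lie subalgebra $A$ which is a direct summand of the $R$-module $L$. We put $B=L/A$, denote the projection by $q:L\to B$, and fix an $R$-linear section $j:B\to L$. The case of a graded manifold is $R=C^\infty(\M)$, $L=B=\Gamma(T_\M)$, $A=0$.

\begin{definition}
An \emph{$L$-connection} on an $R$-module $M$ is a $\Bbbk$-bilinear map $\nabla:L\times M\to M$ of degree $0$ such that
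\[ \nabla_{fX}m=f\nabla_Xm,\qquad\nabla_X(fm)=X(f)m+f\nabla_Xm. \]
Its \emph{curvature} is $R^\nabla(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. An \emph{$L$-module} is an $R$-module with a flat $L$-connection. When $M=B$, the \emph{torsion} of $\nabla$ is
\[ T^\nabla(X,Y)=\nabla_Xq(Y)-\nabla_Yq(X)-q[X,Y]. \]
\end{definition}

Connections extend to tensor products, symmetric powers, and modules of homomorphisms by the Leibniz rule. The covariant differential on $\Hom(\Lambda^\bullet L,M)$ is
\begin{multline*}
d^\nabla\varphi(X_0,\dots,X_p)=\sum_i(-1)^i\nabla_{X_i}\big(\varphi(\dots,\widehat{X_i},\dots)\big)\\
+\sum_{i<k}(-1)^{i+k}\varphi([X_i,X_k],\dots,\widehat{X_i},\dots,\widehat{X_k},\dots).
\end{multline*}
For an $L$-module, this is the Chevalley--Eilenberg differential. Note that $T^\nabla=d^\nabla q$, and that $T^\nabla$ vanishes on $A\times A$ because $A$ is a subalgebra.

\section{Formal exponential map}

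The enveloping algebra $\U(L)$ is generated by the algebra $R$ and the vector space $L$, subject to
\[ f\cdot X=fX,\qquad X\cdot f-f\cdot X=X(f),\qquad X\cdot Y-Y\cdot X=[X,Y]. \]
Its left modules are the $L$-modules. It is filtered by the number of factors taken from $L$. Consider the filtered $L$-module
\[ \ULA=\U(L)/\U(L)A, \]
and let $\one$ be the class of $1$. The algebra $\Gr\U(L)$ is graded commutative and is generated over $R$ by the image of $L$. Hence there is a \emph{surjective} $R$-linear map
\[ \sym:S(B)\to\Gr\ULA,\qquad q(X_1)\odot\cdots\odot q(X_n)\mapsto[X_1\cdots X_n\cdot\one]. \]
We say that \emph{PBW holds} if $\sym$ is bijective.

The elements $\one\otimes\one\in\ULA\otimes\ULA$ and $1\in R$ are annihilated by $A$. So there are unique morphisms of $L$-modules $\Delta:\ULA\to\ULA\otimes\ULA$ and $\varepsilon:\ULA\to R$ sending $\one$ to these elements. They form the usual $R$-coalgebra structure of $\ULA$.

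\begin{definition}
A \emph{formal exponential map} for $(L,A)$ is an isomorphism of filtered $R$-coalgebras $\phi:S(B)\to\ULA$ such that $\Gr\phi=\sym$.
\end{definition}

\begin{theorem}\label{thm:pbw}
For every pair $(L,A)$, the following are equivalent.
\begin{enumerate}
\item The $R$-module $B$ admits an $L$-connection.
\item The pair admits a formal exponential map.
\item The map $B\to\ULA^{\leqslant2}$, $b\mapsto j(b)\cdot\one$, has an $R$-linear left inverse of degree $0$.
\end{enumerate}
More precisely, for every $L$-connection $\nabla$ on $B$ there is a unique $R$-linear map $\pbw:S(B)\to\ULA$ such that $\pbw(1)=\one$ and
\begin{equation}\label{eq:rec}
\pbw(y^{n+1})=j(y)\cdot\pbw(y^n)-\pbw\big(\nabla_{j(y)}(y^n)\big),\qquad y\in B,\ n\geqslant0,
\end{equation}
and this map is a formal exponential map. In particular, PBW holds.
\end{theorem}

The proof is given in Section~\ref{sec:proof}. The polarization of~\eqref{eq:rec} is the recursion of~\cite{LSX,LS}. Here are two families of examples in which $L$ need be neither projective nor finitely generated.

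\begin{corollary}
The pair $(L,0)$ admits a formal exponential map in each of the following cases:
\begin{enumerate}
\item $L=I\cdot\Gamma(T_\M)$, where $I$ is any graded ideal of the algebra of functions on a graded manifold $\M$;
\item the $R$-module $\rho(L)$ is projective, as is always the case when $R$ is the coordinate ring of a smooth affine curve.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case, $X(f)\in I$ for all $X\in L$ and $f\in R$, so every connection on $T_\M$ restricts to $L$. In the second case, $L\cong\ker\rho\oplus\rho(L)$ as an $R$-module. The formula $\nabla_XY=[X,Y]$ defines an $L$-connection on $\ker\rho$. A projective module inherits an $L$-connection from any free module of which it is a summand. Finally, submodules of projective modules over a Dedekind ring are projective.
\end{proof}

For $\rho=0$, we recover Cohn's theorem~\cite{Cohn} that PBW holds for all Lie algebras over a commutative $\mathbb{Q}$-algebra. His counterexamples in positive characteristic, in the same paper, show that the hypothesis on $\Bbbk$ is needed. The hypothesis that $A$ is a direct summand is needed as well; see Remark~\ref{rem:summand}.

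\section{Emmrich--Weinstein theorem for arbitrary connections}

For an $R$-module $M$, set
\[ C^{p,n}(M)=\Hom(\Lambda^pL\otimes S^nB,M),\qquad C^p(M)=\Hom(\Lambda^pL\otimes S(B),M). \]
In each degree, $C^p(M)$ is the product of the spaces $C^{p,n}(M)$. Define $\delta:C^{p,n}\to C^{p+1,n-1}$ and $\iota:C^{p,n}\to C^{p-1,n+1}$ by
\begin{align*}
\delta\varphi(X_0,\dots,X_p;y)&=\sum_i(-1)^i\partial_{q(X_i)}\varphi(X_0,\dots,\widehat{X_i},\dots,X_p;y),\\
\iota\varphi(X_2,\dots,X_p;y)&=\varphi(j(y),X_2,\dots,X_p;y).
\end{align*}
Both operators square to zero. Since $L=A\oplus j(B)$, the space $C^{p,n}(M)$ is the direct sum of the spaces $\Hom(\Lambda^{p-s}A\otimes\Lambda^sB\otimes S^nB,M)$. We give this summand the \emph{weight} $s+n$. The operators $\delta$ and $\iota$ preserve weights. Let $\delta\inv$ be $\iota/w$ in weight $w>0$ and zero in weight $0$. Let $\pi$ be the projection onto the weight $0$ part, which is $\Hom(\Lambda^\bullet A,M)$.

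\begin{lemma}\label{lem:koszul}
We have $\delta\delta\inv+\delta\inv\delta=\id-\pi$ and $\delta\inv\delta\inv=0$.
\end{lemma}

\begin{proof}
The definitions give
\[ (\delta\iota+\iota\delta)\varphi(X_1,\dots,X_p;y)=\partial_y\varphi(X_1,\dots,X_p;y)+\sum_i\varphi(X_1,\dots,jq(X_i),\dots,X_p;y). \]
Thus $\delta\iota+\iota\delta$ is multiplication by the weight. The second identity follows from $\iota^2=0$.
\end{proof}

Every $\xi\in\Hom(S(B),B)$ determines an $R$-linear coderivation $\widehat\xi=\odot\circ(\xi\otimes\id)\circ\Delta$ of $S(B)$, that is,
\[ \widehat\xi(e^y)=\xi(y)\odot e^y. \]
One recovers $\xi$ from $\widehat\xi$ by projecting onto $B$. Given an $L$-connection $\nabla$ on $B$ and an element $\omega\in C^1(B)$ of degree $0$, we write $\omega_X=\omega(X;-)$ and define an $L$-connection on $S(B)$ by
\[ \nabla^\omega_X=\nabla_X+\widehat{\omega_X}. \]

\begin{proposition}[Fedosov iteration]\label{prop:fedosov}
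For every $L$-connection $\nabla$ on $B$, there is a unique series $\Theta=\sum_{n\geqslant1}\Theta_n$, with $\Theta_n\in C^{1,n}(B)$ of degree $0$, such that $\delta\inv\Theta=0$ and the connection $\nabla^{q+\Theta}$ is flat.
\end{proposition}

The condition $\delta\inv\Theta=0$ simply says that $\Theta(j(y);y)=0$.

\begin{theorem}\label{thm:EW}
Let $(L,A)$ be a pair and let $\nabla$ be any $L$-connection on $B$. The flat connection
\[ \cntn_Xs=\pbw\inv\big(X\cdot\pbw(s)\big),\qquad X\in L,\ s\in S(B), \]
coincides with the connection produced by Fedosov's iteration:
\[ \cntn_Xs=\nabla^{q+\Theta}_Xs=q(X)\odot s+\nabla_Xs+\widehat{\Theta_X}(s). \]
\end{theorem}

We shall see that $\Theta_1=\delta\inv T^\nabla$. For a torsion-free connection on a finite-dimensional graded manifold, $\Theta$ therefore starts in order $2$, and $-\Theta$ is the form denoted $A^\nabla$ in~\cite{LS}. The transpose of Theorem~\ref{thm:EW} is then the identity $D=d^{\cntn}$ of that paper.

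\section{Proof of Theorems~\ref{thm:pbw} and~\ref{thm:EW}}\label{sec:proof}

\begin{lemma}\label{lem:curv}
For every $\omega\in C^1(B)$ of degree $0$, the curvature of $\nabla^\omega$ is $(X,Y)\mapsto\widehat{\kappa_{X,Y}}$, where $\kappa\in C^2(B)$ is given by
\begin{equation}\label{eq:kappa}
\kappa_{X,Y}=R^\nabla(X,Y)+(d^\nabla\omega)_{X,Y}+\partial_{\omega_Y}\omega_X-\partial_{\omega_X}\omega_Y.
\end{equation}
Here $R^\nabla(X,Y)$ is the linear series $y\mapsto R^\nabla(X,Y)y$. Moreover,
\begin{equation}\label{eq:bianchi}
\sum_{\mathrm{cyclic}}\Big(\nabla_X\kappa_{Y,Z}-\kappa_{[X,Y],Z}+\partial_{\kappa_{Y,Z}}\omega_X-\partial_{\omega_X}\kappa_{Y,Z}\Big)=0.
\end{equation}
\end{lemma}

\begin{proof}
We have $\widehat\xi(b\odot e^y)=\big(\partial_b\xi(y)+b\odot\xi(y)\big)\odot e^y$ and $\nabla_Xe^y=(\nabla_Xy)\odot e^y$. These identities give
\[ [\widehat\xi,\widehat\eta\,]=(\partial_\eta\xi-\partial_\xi\eta)^{\wedge},\qquad[\nabla_X,\widehat\xi\,]=(\nabla_X\xi)^{\wedge}, \]
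where $(\nabla_X\xi)(y)=\nabla_X(\xi(y))-\partial_{\nabla_Xy}\xi(y)$. The curvature of $\nabla$ on $S(B)$ is $R^\nabla(X,Y)^{\wedge}$, and~\eqref{eq:kappa} follows. By the same two rules, \eqref{eq:bianchi} is the Bianchi identity
\[ \sum_{\mathrm{cyclic}}\Big([\nabla^\omega_X,\widehat{\kappa_{Y,Z}}]-\widehat{\kappa_{[X,Y],Z}}\Big)=0, \]
which results from the Jacobi identities for operators and for $L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fedosov}]
Take $\omega=q+\Theta$. By~\eqref{eq:kappa}, the component of $\kappa$ in $C^{2,n}(B)$ is
\[ \kappa_n=F_n-\delta\Theta_{n+1}, \]
where $F_0=T^\nabla$ and, for $n\geqslant1$,
\[ (F_n)_{X,Y}=(d^\nabla\Theta_n)_{X,Y}+\sum_{\substack{a+b=n+1\\a,b\geqslant1}}\big(\partial_{\Theta_{b,Y}}\Theta_{a,X}-\partial_{\Theta_{b,X}}\Theta_{a,Y}\big)
+\begin{cases}R^\nabla(X,Y)&\text{if }n=1,\\0&\text{if }n>1.\end{cases} \]
Note that $F_n$ depends only on $\Theta_1,\dots,\Theta_n$.

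If $\kappa=0$ and $\delta\inv\Theta=0$, then Lemma~\ref{lem:koszul} gives $\Theta_{n+1}=\delta\inv F_n$, since $\pi\Theta_{n+1}=0$. This proves uniqueness.

For existence, let $n\geqslant0$ and suppose that $\Theta_1,\dots,\Theta_n$ have been chosen so that $\kappa_m=0$ for all $m<n$. The curvature associated with $q+\Theta_1+\dots+\Theta_n$ then begins with $F_n$. For $n\geqslant1$, the component of order $n-1$ in $y$ of~\eqref{eq:bianchi} reads $\delta F_n=0$, and $\pi F_n=0$ because $F_n$ has positive weight. For $n=0$, the identity $\delta F_0=0$ is trivial, and $\pi F_0=0$ because $T^\nabla$ vanishes on $A\times A$. In both cases Lemma~\ref{lem:koszul} yields $F_n=\delta\delta\inv F_n$. Setting $\Theta_{n+1}=\delta\inv F_n$, we obtain $\kappa_n=0$ and $\delta\inv\Theta_{n+1}=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:pbw} and~\ref{thm:EW}]
Let $\nabla$ be an $L$-connection on $B$ and put $\omega=q+\Theta$. The flat connection $\nabla^\omega$ makes $S(B)$ an $L$-module. Since $\nabla^\omega_X1=q(X)$, the element $1$ is annihilated by $A$. Hence there is a unique morphism of $L$-modules
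\[ \chi:\ULA\to S(B),\qquad\chi(\one)=1. \]
The operator $s\mapsto\nabla^\omega_Xs-q(X)\odot s$ preserves each $S^{\leqslant n}(B)$. Therefore $\chi$ preserves the filtrations and $\Gr\chi\circ\sym=\id$. As $\sym$ is surjective, both $\sym$ and $\Gr\chi$ are bijective. The filtrations are exhaustive and start in order $0$, so $\chi$ is an isomorphism of filtered $R$-modules.

The operators $\nabla^\omega_X$ are coderivations, so the coproduct and the counit of $S(B)$ are morphisms of $L$-modules. The two morphisms of $L$-modules $\Delta\circ\chi$ and $(\chi\otimes\chi)\circ\Delta$ agree on the generator $\one$, and are thus equal. Likewise $\varepsilon\circ\chi=\varepsilon$. Hence $\chi\inv$ is a formal exponential map, and it satisfies
\begin{equation}\label{eq:inter}
X\cdot\chi\inv(s)=\chi\inv(\nabla^\omega_Xs).
\end{equation}

Since $\Theta(j(y);y)=0$, we have $\omega(j(y);y)=y$, and consequently
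\[ \nabla^\omega_{j(y)}(y^n)=y^{n+1}+\nabla_{j(y)}(y^n). \]
Substituting this in~\eqref{eq:inter} shows that $\chi\inv$ satisfies~\eqref{eq:rec}. That recursion has at most one solution, by induction on $n$ and polarization. So $\pbw$ exists and equals $\chi\inv$. This proves the last assertion of Theorem~\ref{thm:pbw} and the implication (1)$\Rightarrow$(2). Equation~\eqref{eq:inter} is Theorem~\ref{thm:EW}.

If $\phi$ is a formal exponential map, then $\phi\inv$ followed by the projection onto $B$ sends $j(b)\cdot\one$ to $b$. Thus (2) implies (3). Finally, given a left inverse $r$ as in (3), set
\[ \nabla_Xb=r\big(X\cdot j(b)\cdot\one\big). \]
This is $R$-linear in $X$, and the relation $X\cdot f=f\cdot X+X(f)$ gives the Leibniz rule. Thus (3) implies (1).
\end{proof}

\section{Dolgushev--Fedosov resolution}

Let $\nabla$ be an $L$-connection on $B$ and let $E$ be an $L$-module, for instance $E=R$. The flat connection $\cntn$ makes $\Hom(S(B),E)$ an $L$-module. By Theorem~\ref{thm:EW}, its Chevalley--Eilenberg differential on $C^\bullet(E)$ is
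\[ D=-\delta+d^\nabla-\Xi,\qquad
\Xi\varphi(X_0,\dots,X_p;y)=\sum_i(-1)^i\partial_{\Theta(X_i;y)}\varphi(\dots,\widehat{X_i},\dots;y). \]

\begin{theorem}\label{thm:res}
The projection $\pi$ is a quasi-isomorphism from $(C^\bullet(E),D)$ to the Chevalley--Eilenberg complex $\Hom(\Lambda^\bullet A,E)$ of $A$. In particular, when $A=0$, the sequence
\[ 0\to E\xrightarrow{\tau}C^0(E)\xrightarrow{D}C^1(E)\xrightarrow{D}C^2(E)\to\cdots \]
is exact, where $\tau(m)(s)=\pbw(s)\cdot m$ for $m\in E$ and $s\in S(L)$.
\end{theorem}

\begin{proof}
The map $\pi$ restricts a cochain to $\Lambda^\bullet A\otimes1$. It is surjective, and it is a chain map because $\cntn_a1=0$ for $a\in A$. Its kernel $K$ is stable under $\delta\inv$. Put $D'=d^\nabla-\Xi$. By Lemma~\ref{lem:koszul}, on $K$ we have
\[ -(D\delta\inv+\delta\inv D)=\id-(D'\delta\inv+\delta\inv D'). \]
The operator $D'$ does not lower the order in $y$, and $\delta\inv$ raises it. The right-hand side is therefore inverted by a geometric series. So $K$ has a null-homotopic chain automorphism, and is acyclic.

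Now let $A=0$. The identity $X\cdot\pbw(s)\cdot m=\pbw(\cntn_Xs)\cdot m$ says that $D\tau(m)=0$. Since $\pi\tau=\id$, the last assertion follows.
\end{proof}

Thus, when $A=0$, the unique $D$-flat series with constant term $f\in R$ is the Taylor series $y\mapsto\pbw(e^y)(f)$. This is the form in which the Emmrich--Weinstein theorem appears in~\cite{LS}.

\section{Closed formula for the Fedosov connection}

In this section $A=0$. The recursion $\Theta_{n+1}=\delta\inv F_n$ is quadratic; see also~\cite[Appendix~A]{SSX}. We solve it by linearizing it. The idea comes from the use of the Jacobi equation to expand a connection in normal coordinates; compare~\cite{MSV,Gavrilov}.

Consider the algebra $\Hom(S(L),\End_R L)$ of formal series in $y$ with values in $\End_R L$, under pointwise composition. It contains the elements
\[ \Theta(y)X=\Theta(X;y),\qquad\sT(y)X=T^\nabla(y,X),\qquad\sR(y)X=R^\nabla(y,X)y. \]
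It has two derivations: the Euler operator $\sE$, which multiplies the component of order $n$ by $n$, and the operator $\sN$ defined by $(\sN P)(y)=(\nabla_yP)(y)$. Since $\sN$ raises the order by one, $[\sE,\sN]=\sN$ and $e^{\sN}$ is an algebra automorphism. Let $\sT_d$ and $\sR_d$ be the components of order $d$ of $e^{-\sN}\sT$ and $e^{-\sN}\sR$:
\[ \sT_d=\frac{(-\sN)^{d-1}\sT}{(d-1)!}\quad(d\geqslant1),\qquad\sR_1=0,\qquad\sR_d=\frac{(-\sN)^{d-2}\sR}{(d-2)!}\quad(d\geqslant2). \]

\begin{theorem}\label{thm:closed}
For every $L$-connection on $L$, we have $\Theta=e^{\sN}\big(G\inv\,\sE G\big)$, where
\[ G=1+\sum_{r\geqslant1}\ \sum_{0=n_0<n_1<\dots<n_r}\ \prod_{i=1}^r\frac{(n_{i-1}+1)\,\sT_{n_i-n_{i-1}}+\sR_{n_i-n_{i-1}}}{n_i(n_i+1)} \]
and the factors are ordered from left to right by increasing $i$.
\end{theorem}

\begin{proof}
Put $\Omega=1+\Theta$. By~\eqref{eq:kappa}, the equation $\kappa_{Y,X}=0$ reads
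\[ R^\nabla(Y,X)y+(\nabla_Y\Omega)X-(\nabla_X\Omega)Y+\Omega\,T^\nabla(Y,X)+(\partial_{\Omega X}\Omega)Y-(\partial_{\Omega Y}\Omega)X=0, \]
all series being evaluated at $y$. Differentiating the identity $\Omega(y)y=y$ gives $(\partial_Z\Omega)y=Z-\Omega Z$ and then $(\nabla_X\Omega)y=0$. Setting $Y=y$, we obtain
\[ \sR+\sN\Omega+\Omega\sT+\Omega-\Omega^2-\sE\Omega=0, \]
that is,
\[ (\sE-\sN)\Theta=-\Theta-\Theta^2+(1+\Theta)\sT+\sR. \]
Since $e^{-\sN}(\sE-\sN)=\sE\,e^{-\sN}$, the series $W=e^{-\sN}\Theta$ satisfies
\[ \sE W=-W-W^2+(1+W)\,e^{-\sN}\sT+e^{-\sN}\sR. \]
As $W$ has no constant term, there is a unique series $G$ with constant term $1$ such that $\sE G=GW$. Then $\sE^2G=GW^2+G\,\sE W$, whence
\[ \sE(\sE+1)G=\big((\sE+1)G\big)\,e^{-\sN}\sT+G\,e^{-\sN}\sR. \]
In order $n$, this says that
\[ n(n+1)G_n=\sum_{m<n}G_m\big((m+1)\sT_{n-m}+\sR_{n-m}\big). \]
Iterating gives the stated expression for $G$.
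\end{proof}

For a torsion-free connection, we find
\[ \Theta=\tfrac13\sR+\tfrac1{12}\sN\sR+\tfrac1{60}\sN^2\sR-\tfrac1{45}\sR^2+\cdots. \]
For a Lie algebra with the zero connection, $\sT=-\ad_y$ and $G=(e^{\sT}-1)/\sT$. We recover the familiar series $1+\Theta=\ad_y/(e^{\ad_y}-1)$.

\section{The PBW theorem in the absence of a connection}

From now on, $R$ and $L$ are concentrated in degree $0$ and $A=0$. Without a connection there is no formal exponential map, but we may still ask whether $\sym:S(L)\to\Gr\U(L)$ is injective.

\begin{theorem}\label{thm:nil}
For every Lie--Rinehart algebra $L$, each element of the kernel of $\sym$ is nilpotent. In particular, PBW holds whenever $S(L)$ is reduced.
\end{theorem}

\begin{proof}
Give $R\otimes_\Bbbk L$ the $R$-bilinear extension of the bracket of $L$, and let $\mathfrak{n}$ be the kernel of the multiplication map $R\otimes_\Bbbk L\to L$. If $\sum f_aX_a=0$ and $\sum g_bY_b=0$ in $L$, expanding the bracket of these two sums gives $\sum f_ag_b[X_a,Y_b]=0$. So $\mathfrak{n}$ is a Lie subalgebra.

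Let $U_\Bbbk(L)$ be the enveloping algebra of the Lie $\Bbbk$-algebra $L$. Then $\U(L)$ is the quotient of the smash product $R\,\#\,U_\Bbbk(L)$ by the two-sided ideal generated by $\mathfrak{n}$. In the smash product, $\mathfrak{n}$ commutes with $R$, and $[Y,\mathfrak{n}]\subset\mathfrak{n}$ for all $Y\in L$. This ideal is therefore $\mathfrak{n}\,U_\Bbbk(L)$, and
\begin{equation}\label{eq:quot}
\U(L)=U_R(R\otimes_\Bbbk L)\big/\mathfrak{n}\,U_R(R\otimes_\Bbbk L)
\end{equation}
as filtered left $R$-modules.

Let $\mathfrak{p}$ be a prime ideal of $S(L)$ and let $K$ be its residue field. Put $\mathfrak{g}=K\otimes_\Bbbk L$ and let $\mathfrak{h}$ be the $K$-span of the image of $\mathfrak{n}$. This is a Lie subalgebra of $\mathfrak{g}$, and $\mathfrak{g}/\mathfrak{h}=K\otimes_RL$. By~\eqref{eq:quot}, there is a filtered map $\U(L)\to U_K(\mathfrak{g})/\mathfrak{h}U_K(\mathfrak{g})$. By the classical PBW theorem over the field $K$, the associated graded space of its target is $S_K(\mathfrak{g}/\mathfrak{h})=K\otimes_RS(L)$. Hence the canonical map $S(L)\to K\otimes_RS(L)$ factors through $\sym$, and so does the map $S(L)\to K$. Thus $\ker(\sym)\subset\mathfrak{p}$ for every $\mathfrak{p}$.
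\end{proof}

\begin{remark}
PBW does not imply the existence of a formal exponential map. Let $L$ be generated over $R=\Bbbk[x_1,x_2,x_3]$ by the three infinitesimal rotations $X_i$. Their module of relations is generated by $\sum x_iX_i=0$. Hence $S(L)$ is a domain, and PBW holds.

Suppose that $\nabla$ is a connection, and let $\Gamma_{ik}\in\bigoplus_l\Bbbk X_l$ be the constant term of $\nabla_{X_i}X_k$. The identity $\sum_ix_i\nabla_{X_i}X_k=0$ forces $\Gamma_{ik}=\lambda_kX_i$ for some scalars $\lambda_k$. The identity $\nabla_{X_3}(\sum x_iX_i)=0$ then shows that $\sum X_3(x_i)X_i+(\sum\lambda_ix_i)X_3$ is a scalar multiple of $\sum x_iX_i$ in the free module on the $X_i$. This is absurd, since $X_3(x_1)=\pm x_2$.
\end{remark}

We now show that the kernel of $\sym$ can be nonzero. For a Poisson algebra $R$, the module $\Omega_R$ of K\"ahler differentials is a Lie--Rinehart algebra with $[df,dg]=d\{f,g\}$ and $\rho(df)=\{f,-\}$, and $\U(\Omega_R)$ is the Poisson enveloping algebra~\cite{Huebschmann}. Our first example has a square-zero maximal ideal, as does the example used in~\cite{KR} for a different purpose.

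\begin{theorem}\label{thm:poisson}
Let $R=\Bbbk[a,b,c]/(a,b,c)^2$, with the Poisson bracket $\{a,b\}=b$, $\{a,c\}=\{b,c\}=0$. The nonzero element $c\,db$ of $\Omega_R$ vanishes in $\U(\Omega_R)$. In particular, PBW fails.
\end{theorem}

\begin{proof}
Let $\mathfrak{m}$ be the span of $a,b,c$. The module $\Omega_R$ is generated by $da,db,dc$ subject to $f\,dg=-g\,df$ for $f,g\in\mathfrak{m}$. As a vector space it is $\mathfrak{m}\oplus\Lambda^2_\Bbbk\mathfrak{m}$, so $c\,db\neq0$.

Write $\alpha,\beta,\gamma$ for the images of $da,db,dc$ in $\U(\Omega_R)$, and put $w=c\beta$. Then $\alpha\beta-\beta\alpha=\beta$, and $\gamma$ commutes with $\alpha$ and $\beta$. The relations of $\Omega_R$ give
\begin{gather*}
c\alpha\alpha=-a\gamma\alpha=-a\alpha\gamma=0,\\
c\alpha\beta=-a\gamma\beta=-a\beta\gamma=b\alpha\gamma=b\gamma\alpha=-c\beta\alpha.
\end{gather*}
Since $w=c\alpha\beta-c\beta\alpha$, the second line yields $c\alpha\beta=w/2$ and $w\alpha=-w/2$. Therefore
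\[ \tfrac12w=c\alpha\beta=c\alpha(\alpha\beta-\beta\alpha)=-\tfrac12w\alpha=\tfrac14w, \]
and $w=0$.
\end{proof}

\begin{remark}\label{rem:summand}
For this example, \eqref{eq:quot} and the antipode of $U_R(R\otimes_\Bbbk L)$ show that PBW fails for the inclusion of $R$-Lie algebras $\mathfrak{n}\subset R\otimes_\Bbbk L$. The anchor is zero here, so the zero connection is available. Thus the direct summand hypothesis cannot be dropped from Theorem~\ref{thm:pbw}.
\end{remark}

One might hope that this failure is caused by the nilpotent elements of $R$ or by the torsion of $L$. This is not so. By a \emph{singular foliation} we mean a finitely generated module of vector fields which is closed under the bracket. Its enveloping algebra is discussed in~\cite[Section~3.6]{LLR}.

\begin{theorem}\label{thm:foliation}
Let $R$ be the algebra of polynomial functions on $\Bbbk^{12}$, or the algebra of smooth functions on $\mathbb{R}^{12}$. There is a singular foliation $L\subset\Der_\Bbbk(R)$, generated by polynomial vector fields, such that $\sym:S^3(L)\to\Gr^3\U(L)$ is not injective.
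\end{theorem}

We first construct $L$. The coordinates are $u,x,v_1,v_2,v_3,z_1,z_2,z_3,t_1,t_2,s_1,s_2$. Set
\[ e_1=v_2-v_3,\quad e_2=v_3-v_1,\quad e_3=v_1-v_2,\qquad f_i=e_iu,\qquad g_i=e_iv_i. \]
Then $f_1+f_2+f_3=0$ and $g_1+g_2+g_3=0$. Let $J$ be the ideal generated by the coprime quadrics $g_1$ and $g_2$. Consider the vector fields
\begin{gather*}
V=\partial_u+\partial_x,\qquad W_1=\partial_{t_1},\quad W_2=\partial_{t_2},\quad W_3=0,\qquad W_{ik}=W_k-W_i,\\
Z_i=V+\tfrac12x^2W_i,\qquad X_i=z_iv_iZ_i,\qquad Y_i=z_iuZ_i.
\end{gather*}
Let $F$ be the $R$-module spanned by the six fields $X_i,Y_i$ and their iterated brackets. Finitely many of these generate $F$, because the polynomial ring is Noetherian. Put
\[ L=F\oplus J\partial_{s_1}\oplus J\partial_{s_2}. \]
The $X_i$ and $Y_i$ annihilate $v_1,v_2,v_3$ and commute with $\partial_{s_1}$ and $\partial_{s_2}$. So $L$ is a singular foliation. The functions $v_i$ and $z_i$ are annihilated by $L$, and are therefore central in $\U(L)$.

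For polynomials $a,b$ in $u,v_1,v_2,v_3$, we have
\begin{equation}\label{eq:br}
[aZ_i,bZ_k]=aV(b)Z_k-bV(a)Z_i+abxW_{ik}.
\end{equation}
The example rests on the following element of $F$, in which $p=X_2(f_3)=z_2v_2e_3$:
\[ O=p\,[X_1,X_3]=z_1z_2z_3\,e_3v_1v_2v_3\,x\,W_{13}. \]

\begin{lemma}\label{lem:in}
The image of $O$ in $\U(L)$ belongs to the two-sided ideal $J\,\U(L)$.
\end{lemma}

\begin{proof}
In $\U(L)$, the products $f_iX_i=g_iY_i$ and $X_if_i=g_iY_i+g_iz_i$ lie in $J\,\U(L)$. Since $f_3=-f_1-f_2$, so does
\begin{align*}
pX_1X_3&=X_1(X_2f_3-f_3X_2)X_3\\
&=X_1X_2(f_3X_3)+(X_1f_1)X_2X_3+X_1(f_2X_2)X_3.
\end{align*}
Exchanging the indices $1$ and $3$ in this computation shows that $X_2(f_1)\,X_3X_1\in J\,\U(L)$. Now $X_2(f_1)=-p-z_2g_2$, so $pX_3X_1\in J\,\U(L)$. Subtracting gives the result.
\end{proof}

Let $\widehat R$ be the ring of formal power series at the origin, and let $\widehat F$ be the $\widehat R$-module of formal vector fields generated by $F$.

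\begin{lemma}\label{lem:out}
We have $O\notin J\widehat F$.
\end{lemma}

\begin{proof}
Given a formal vector field $\xi$, let $\nu(\xi)$ be obtained by keeping only its components along $W_1$ and $W_2$, and reducing their coefficients modulo the ideal $(x^2,\,u+2x,\,z_1^2,\,z_2^2,\,z_3^2)$. The map $\nu$ is $\widehat R$-linear and $\nu(Z_i)=0$. We claim that $\nu(\widehat F)$ is contained in the module generated by the elements
\begin{equation}\label{eq:gens}
xv_iv_kW_{ik}\qquad\text{and}\qquad v_1v_2v_3W_{ik}\qquad(i\neq k).
\end{equation}

An iterated bracket in which the index $i$ occurs twice is divisible by $z_i^2$. Up to sign and to their factors $z_i$, the only brackets left to consider are
\[ [aZ_i,bZ_k]\qquad\text{and}\qquad[cZ_l,[aZ_i,bZ_k]], \]
where $i,k,l$ are distinct, $a\in\{v_i,u\}$, $b\in\{v_k,u\}$, and $c\in\{v_l,u\}$. By~\eqref{eq:br}, $\nu$ sends the first to $abxW_{ik}$, which is $xv_iv_kW_{ik}$ or $0$. It sends the second to
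\[ acV(b)\,xW_{lk}-bcV(a)\,xW_{li}+cV(abx)\,W_{ik}. \]
If two or more of $a,b,c$ equal $u$, this expression is homogeneous of degree at least $2$ in $(u,x)$, and so it vanishes. Up to exchanging $(a,i)$ and $(b,k)$, the remaining cases are as follows:
\begin{align*}
(a,b,c)&=(v_i,v_k,v_l):& &v_1v_2v_3W_{ik},\\
(a,b,c)&=(v_i,v_k,u):& &uv_iv_kW_{ik}=-2xv_iv_kW_{ik},\\
(a,b,c)&=(v_i,u,v_l):& &v_iv_l\big(xW_{lk}+(u+x)W_{ik}\big)=xv_lv_iW_{li}.
\end{align*}
This proves the claim.

Suppose that $O\in J\widehat F$. Apply $\nu$, eliminate $u$, and extract the terms of the form $z_1z_2z_3x$ times a quartic in $v_1,v_2,v_3$. The generators of the second type in~\eqref{eq:gens} do not contribute, since their multiples by elements of $J$ have order at least $5$ in the $v_i$. We obtain
\[ e_3v_1v_2v_3W_{13}=a_1v_2v_3W_{23}+a_2v_3v_1W_{31}+a_3v_1v_2W_{12}, \]
with $a_1,a_2,a_3\in\Bbbk g_1+\Bbbk g_2$.

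The $W_2$-component gives $a_1v_3=a_3v_1$. So $v_1$ divides $a_1$ and $v_3$ divides $a_3$, which forces $a_1=\lambda g_1$ and $a_3=\mu g_3$ with $\lambda,\mu\in\Bbbk$. Then $\lambda e_1=\mu e_3$, and therefore $\lambda=\mu=0$. The $W_1$-component now gives $a_2=-e_3v_2=v_2^2-v_1v_2$. This is impossible, because $v_2^2$ occurs in neither $g_1$ nor $g_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:foliation}]
For $i,k\in\{1,2\}$, put $Q_{ik}=g_i\partial_{s_k}\in L$. Consider
\[ \zeta=(Q_{11}\odot Q_{22}-Q_{21}\odot Q_{12})\odot O\in S^3(L). \]
Its image under $\sym$ is the class of $\theta O$, where $\theta=Q_{11}Q_{22}-Q_{21}Q_{12}\in\U(L)$. The $g_i$ are central in $\U(L)$, and $g_1Q_{2k}=g_2Q_{1k}$. Hence
\[ g_1\theta=g_2(Q_{11}Q_{12}-Q_{11}Q_{12})=0,\qquad g_2\theta=g_1(Q_{21}Q_{22}-Q_{21}Q_{22})=0. \]
By Lemma~\ref{lem:in}, $\theta O=0$. Thus $\sym(\zeta)=0$.

It remains to show that $\zeta\neq0$. The decomposition of $L$ exhibits $J\otimes J\otimes F$ as a direct summand of $S^3(L)$, and in this summand
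\[ \zeta=(g_1\otimes g_2-g_2\otimes g_1)\otimes O. \]
Since $g_1,g_2$ is a regular sequence in $\widehat R$, every relation between these two elements is a multiple of $(g_2,-g_1)$. Passing to Taylor series, we therefore obtain a well-defined $R$-bilinear map
\[ J\times J\to\widehat R/J\widehat R,\qquad(a_1g_1+a_2g_2,\ b_1g_1+b_2g_2)\mapsto a_1b_2-a_2b_1. \]
It induces a map $J\otimes J\otimes F\to\widehat F/J\widehat F$ which sends $\zeta$ to the class of $2O$. This class is nonzero by Lemma~\ref{lem:out}.
\end{proof}

We do not claim that the dimension $12$ is minimal. We also do not know whether PBW can fail for the full module of derivations of a singular algebra.

\end{document}
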